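\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{deff}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\R}{\mathbf R}
\newcommand{\Rb}{\overline{\mathbf R}}
\newcommand{\EE}{\mathsf E}
\newcommand{\risk}{\mathcal R}
\newcommand{\err}{\mathsf e}
\newcommand{\di}{\mathrm d}
\newcommand{\ddt}{\frac{\di}{\di t}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}

\title{\Large\textbf{Global convergence of wide two-layer neural networks in the mean-field regime: the noiseless case with arbitrary finite data}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a two-layer neural network in the mean-field scaling whose hidden layer is trained on a finite data set, the output weights being frozen. We prove that the risk of the infinite-width dynamics tends to zero whenever the initial hidden weights have full support, for instance when they are Gaussian with any variance. This holds for every data set with non-parallel inputs, for the ReLU activation with a smooth convex loss and for the softplus activation with the quadratic loss. We use neither noise nor regularization, we do not assume that the trajectory converges or is bounded, and the sample size may be arbitrarily larger than the dimension. For the ReLU activation, the quadratic loss and generic labels, we deduce that mini-batch stochastic gradient descent on a sufficiently wide finite network converges exponentially fast to an interpolator. A three-point example shows that a bounded initialization can fail however large the width. The softplus case relies on the Ax--Schanuel theorem.
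\end{abstract}

\noindent\textbf{Keywords.} Neural networks, mean-field limit, global convergence, stochastic gradient descent, differential inclusions, functional transcendence.\\
\textbf{AMS classification (2020).} 68T07, 35Q70, 34A60, 90C26, 03C64.

\tableofcontents

\section{Setting and main results}

\subsection{Introduction}

\textbf{Setting and purpose of this work}. As the width of a two-layer network grows in the mean-field scaling, the empirical measure of its weights approaches the solution of a deterministic transport equation \cite{MMN,CB,RVE,SS}. Descours, Guillin, Michel and Nectoux \cite{DGMN} proved this law of large numbers, together with a central limit theorem, for stochastic gradient descent (SGD) with mini-batches and weak noise. A main reason for taking the limit is the hope that the limit equation drives the risk to its minimum. In the absence of diffusion, however, the general results on this question are conditional: they assume that the solution converges, and then show that its limit is optimal. Removing that assumption is described in \cite[Remark 3]{DGMN} as a difficult open problem. We solve it here for ReLU and softplus networks with frozen output weights, trained on an arbitrary finite data set.

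Let $(x_i,y_i)_{1\le i\le n}$ be points of $\R^d\times\R$. The network is
\begin{equation}\label{eq.net}
g^N_W(x)=\frac1N\sum_{j=1}^N a^j\sigma(W^j\cdot x),
\end{equation}
where the $a^j\in\R$ are drawn once and the $W^j\in\R^d$ are trained. Given a loss $\mathsf L$, the risk of a vector of predictions $f\in\R^n$ is
\[
\risk(f)=\frac1n\sum_{i=1}^n\ell_i(f_i),\qquad \ell_i=\mathsf L(\cdot,y_i).
\]
We use the algorithm of \cite{DGMN}. For $\alpha>0$, $\beta\in(1/2,\infty]$, $k\ge0$ and $1\le j\le N$,
\begin{equation}\label{eq.sgd}
W^j_{k+1}=W^j_k-\frac{\alpha}{N|B_k|}\sum_{i\in B_k}\ell_i'\big(g^N_{W_k}(x_i)\big)\,a^j\sigma'(W^j_k\cdot x_i)\,x_i+\frac{\varepsilon^j_k}{N^\beta}.
\end{equation}
Here $B_k$ is a mini-batch of indices, and $\beta=\infty$ means that no noise is added. The noise leaves no trace in the limit $N\to\infty$, and we never take advantage of it. With $h=\alpha/N$, we set
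\[
\mu^N_t=\frac1N\sum_{j=1}^N\delta_{(a^j,W^j_{\lfloor t/h\rfloor})}\quad\text{and}\quad f^N_t=\big(g^N_{W_{\lfloor t/h\rfloor}}(x_i)\big)_{1\le i\le n},\qquad t\ge0 .
\]

\noindent\textbf{Related works}. Chizat and Bach \cite{CB} proved that, for homogeneous models with sufficiently spread initial weights, a limit of the mean-field flow is necessarily a global minimizer. Their argument was adapted to ReLU networks in \cite{Woj}, and to asymptotically homogeneous activations and attention layers by Petit, Poon and Peyr\'e \cite{PPP}. These works train both layers and allow infinite data sets, but they all need a convergence hypothesis. Local convergence rates are obtained in \cite{CCCF}, and the uniform-in-time propagation of chaos of \cite{GB} assumes a decay of the mean-field risk. Unconditional results are available for Langevin dynamics \cite{MMN,NWS}, which minimize an entropy-regularized risk, and in the lazy regime \cite{DZPS,COB}, where the features hardly move.

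The closest earlier result is due to Chen, Vanden-Eijnden and Bruna \cite{CVB}. They consider the model \eqref{eq.net} with Gaussian hidden weights and frozen output weights $\pm\hat c$. For a large class of activations they prove exponential convergence, with an explicit bound on the width. They require that the inputs be linearly independent, so that $n\le d$, and that $\hat c$ be large enough. We remove both conditions. When both layers are trained, convergence is known for orthogonal inputs \cite{BPF} and for random inputs with $d\gtrsim n^2$ \cite{DBP}. On general data it can fail at every width for ReLU networks, as shown by Boursier and Flammarion \cite{BF}.

\subsection{Main results}

\subsubsection{Notation and assumptions}

\textbf{Sign patterns}. Let $X$ be the $n\times d$ matrix with rows $x_i$, let $y=(y_i)_i$, and put $\phi(w)=(\sigma(x_i\cdot w))_{i}\in\R^n$. A \emph{pattern} is an element $s\in\{-1,0,1\}^n$. We denote by $P_s$ the orthogonal projection of $\R^d$ onto $\{w: x_i\cdot w=0\text{ whenever }s_i=0\}$, and we define $J_s:\R^d\to\R^n$ by
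\[
(J_sw)_i=\mathbf 1_{s_i=1}\;x_i\cdot P_sw,\qquad\text{so that}\qquad J_s^Tu=P_s\sum_{i:\,s_i=1}u_ix_i .
\]
The pattern of signs of $Xw$ is written $s(w)$. For a set $\mathcal S$ of patterns, let $V_{\mathcal S}=\sum_{s\in\mathcal S}\Ran J_s$, with $V_\emptyset=\{0\}$. The set of \emph{exceptional labels} is
\[
\mathcal E=\bigcup\big\{V_{\mathcal S}:\ V_{\mathcal S}\ne\R^n\big\}.
\]
It is a finite union of proper linear subspaces of $\R^n$, and it depends only on the inputs.
\medskip

\noindent\textbf{Assumptions}.
\begin{enumerate}[label=\textbf{A\arabic*}.,ref=\textbf{A\arabic*}]
\item\label{A1} The inputs $x_i$ are nonzero and no two of them are parallel.
\item\label{A2} One of the following holds.
\begin{itemize}
\item \emph{ReLU case:} $\sigma(z)=\max(z,0)$, with $\sigma'(0)=0$ in \eqref{eq.sgd}. Each $\ell_i$ is convex, has a Lipschitz derivative, and satisfies $\inf\ell_i=0$.
\item \emph{Softplus case:} $\sigma(z)=\log(1+e^z)$, and the loss is quadratic: $\ell_i(u)=\frac12(u-y_i)^2$.
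\end{itemize}
\item\label{A3} The pairs $(a^j,W_0^j)$ are i.i.d.\ with law $\mu_0=\mu^{\rm out}\otimes\mu^{\rm in}$. The law $\mu^{\rm out}$ is carried by a bounded interval $[-\bar a,\bar a]$ and gives positive mass to both $(-\infty,0)$ and $(0,\infty)$. The law $\mu^{\rm in}$ has a finite second moment and its support is $\R^d$.
\item\label{A4} Each $B_k$ is a nonempty finite random list of indices, and $q_{k,i}:=n\,\#\{\text{occurrences of $i$ in }B_k\}/|B_k|$ has mean $1$. The $\varepsilon^j_k$ have law $\mathcal N(0,I_d)$. The batches, the noises and the initial weights are all independent.
\end{enumerate}
Assumption \ref{A1} holds for any distinct inputs once a constant coordinate is appended to them as a bias. The ReLU case includes the quadratic and logistic losses. Assumption \ref{A4} includes single samples, full batches and batches of random size.

The letters $C,c$ denote positive constants which may depend on the data, the loss, $\mu_0$ and $\alpha$. We write $\mathbf P,\mathbf E$ for the randomness of \eqref{eq.sgd}, $\EE$ for averages over neurons, and $\mathsf W_p$ for the Wasserstein distances.

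\subsubsection{Global convergence of the limit dynamics}

Let $\partial\sigma$ be the subdifferential of the convex function $\sigma$.

\begin{deff}\label{de.flow}
A \emph{mean-field flow} is a random pair $(a,(W_t)_{t\ge0})$, with $(a,W_0)\sim\mu_0$ and locally absolutely continuous paths, such that
\[
f_t:=\EE[a\,\phi(W_t)]\quad\text{and}\quad r_t:=\nabla\risk(f_t)
\]
are well defined and locally bounded, and such that almost surely, for a.e.\ $t$,
\begin{equation}\label{eq.flow}
\dot W_t\in-a\sum_{i=1}^n r_{t,i}\,\partial\sigma(x_i\cdot W_t)\,x_i .
\end{equation}
We call $r_t$ the \emph{residual}, and we denote by $\bar\mu_t$ the law of $(a,W_t)$.
\end{deff}

In the softplus case, \eqref{eq.flow} is the characteristic equation of the usual limit equation for $\bar\mu_t$. In the ReLU case we make no claim of uniqueness, and our statements hold for every flow.

\begin{theo}\label{th.flow}
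Assume \ref{A1}--\ref{A3}. Then mean-field flows exist, and the following holds.
\begin{enumerate}
\item (Global convergence) $\risk(f_t)\to0$ as $t\to\infty$, uniformly over all mean-field flows.
\item (Rates) In the ReLU case with the quadratic loss, there exist $C,c>0$ such that every flow satisfies $\risk(f_t)\le C(1+t)^{-c}$. If moreover $y\notin\mathcal E$, then $W_t$ converges a.s.\ to a limit $W_\infty$, and
\[
\risk(f_t)+|W_t-W_\infty|\le Ce^{-ct}\qquad\text{for all }t\ge0 .
\]
\end{enumerate}
\end{theo}

\noindent\textbf{On the proof of Theorem \ref{th.flow}}. The main step is to show that the residual always converges. In the ReLU case (Section \ref{sec.relu}), the finiteness of the set of patterns gives a Lyapunov function near any cluster point of $r_t$. This argument was suggested by the convergence theory of products of finitely many projections \cite{AA,GT}. In the softplus case (Section \ref{sec.soft}), we show that a non-convergent residual would produce a finite network whose critical points carry infinitely many different residuals. Ax's theorem \cite{Ax} excludes this (Appendix \ref{app.A}).

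Once $r_t$ converges, an escape argument in the spirit of \cite{CB} shows that its limit is zero (Section \ref{sec.escape}). The ReLU dynamics may empty whole regions of the parameter space. Since neurons move at bounded speed, the tails of $\mu^{\rm in}$ nevertheless supply escaping neurons at any given time.

\subsubsection{Global convergence of the stochastic gradient descent}

For $T\in(0,\infty]$, let
\[
\mathsf d^N_T=\inf\ \sup_{0\le t<T}\Big(\mathsf W_1(\mu^N_t,\bar\mu_t)+|f^N_t-f_t|\Big),
\]
where the infimum is over all mean-field flows.

\begin{theo}\label{th.sgd}
Let $\beta\in(1/2,\infty]$ and assume \ref{A1}--\ref{A4}.
\begin{enumerate}
\item (Any accuracy in $O(N)$ steps) For every $\epsilon>0$ there exists $t_\epsilon$ such that, for each $t\ge t_\epsilon$,
\[
\lim_{N\to\infty}\mathbf P\big(\risk(f^N_t)\le\epsilon\big)=1 .
\]
\item (Interpolation at finite width) In the ReLU case with the quadratic loss, let $\beta=\infty$ and $y\notin\mathcal E$. Then there exist $C,c>0$ such that
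\[
\lim_{N\to\infty}\mathbf P\big(\risk(f^N_t)\le Ce^{-ct}\ \text{ for all }t\ge0\big)=1 .
\]
Moreover, the law of large numbers is uniform in time: $\mathsf d^N_\infty\to0$ in probability.
\end{enumerate}
\end{theo}

For the logistic loss, item 1 with $\epsilon<(\log 2)/n$ says that every training point is correctly classified. The next result, whose data set is modelled on that of \cite{BF}, shows that the support condition in \ref{A3} cannot be dropped.

\begin{prop}\label{pr.counter}
Consider the ReLU case with the quadratic loss and $\beta=\infty$, and assume \ref{A4}. Let
\[
x_1=(-1,1),\quad x_2=(0,1),\quad x_3=(1,1),\qquad y=(1,2,1).
\]
If $a^j\in\{-1,1\}$ and $|W^j_0|\le1/200$ for all $j$, then $\inf_{t\ge0}\risk(f^N_t)\ge1/9$ with probability at least $1-C/N$, where $C$ depends only on $\alpha$.
\end{prop}

\begin{rem}
On these data, a uniform initialization in a small ball fails as $N\to\infty$, while a Gaussian initialization $\mathcal N(0,\lambda^2I_2)$ succeeds for every $\lambda>0$. By a union bound, the Gaussian one still fails with probability at least $1-C/N-Ne^{-c/\lambda^2}$, with $c$ numerical. The width needed in Theorem \ref{th.sgd} can therefore be exponentially large in $\lambda^{-2}$.
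\end{rem}

\begin{rem}
Our constants come from compactness arguments, and we give no explicit bound on the width. We do not treat trained output weights, or data distributions with infinite support.
\end{rem}

\section{Proof of Theorem \ref{th.flow}}

The existence of flows is proved in Section \ref{sec.lln}, independently of the present section. Until Section \ref{sec.end1} we fix one flow.

\subsection{The energy identity}

Let $\Lambda>0$ be a Lipschitz constant of $\nabla\risk$. Put $\mathsf J(w)=J_{s(w)}$ in the ReLU case, and let $\mathsf J(w)$ be the Jacobian matrix of $\phi$ in the softplus case. In both cases $\mathsf J$ is bounded.

\begin{lem}\label{le.energy}
Almost surely, for a.e.\ $t$,
\begin{equation}\label{eq.chain}
\dot W_t=-a\,\mathsf J(W_t)^Tr_t\qquad\text{and}\qquad\ddt\phi(W_t)=\mathsf J(W_t)\dot W_t .
\end{equation}
With $D(t):=\EE|a\,\mathsf J(W_t)^Tr_t|^2$, we have $\ddt\risk(f_t)=-D(t)$ for a.e.\ $t$. In particular $\int_0^\infty D<\infty$, and $|r_t|+|\dot W_t|\le C$ with $C$ independent of the flow.
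\end{lem}

\begin{proof}
In the softplus case \eqref{eq.chain} is immediate. In the ReLU case it is an instance of the nonsmooth chain rule used in \cite{DDKL}, and it can be checked directly. The derivative of an absolutely continuous function vanishes a.e.\ on its zero set. Hence, for a.e.\ $t$ and with $s=s(W_t)$, we have $\dot W_t=P_s\dot W_t$ and $\ddt\sigma(x_i\cdot W_t)=\mathbf 1_{s_i=1}\,x_i\cdot\dot W_t$. This is the second identity. The first follows by applying $P_s$ to \eqref{eq.flow}, since $P_sx_i=0$ when $s_i=0$.

As $r$ is locally bounded, the paths are locally Lipschitz with deterministic constants. By Fubini's theorem, $\dot f_t=-\EE[a^2\mathsf J\mathsf J^T(W_t)]\,r_t$ a.e., which gives $\ddt\risk(f_t)=-D(t)$. Finally, $|r_t|^2\le2\Lambda\risk(f_t)\le2\Lambda\risk(f_0)$.
\end{proof}

\subsection{Convergence of the residual in the ReLU case}\label{sec.relu}

\begin{prop}\label{pr.relu}
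In the ReLU case, $r_t$ converges as $t\to\infty$.
\end{prop}

\begin{proof}
Since $r$ is bounded, there are $t_k\to\infty$ and $r^*$ with $r_{t_k}\to r^*$. By Lemma \ref{le.convex}, the function
\[
\mathsf B(f)=\risk(f)-r^*\cdot f-\inf_{g\in\R^n}\big(\risk(g)-r^*\cdot g\big)
\]
is finite, $\mathsf B(f_{t_k})\to0$, and $|r_t-r^*|^2\le2\Lambda\mathsf B(f_t)$ for all $t$.

There exists $\delta>0$ such that
\begin{equation}\label{eq.key}
|J_s^Tr^*|\le2|J_s^Tr|\qquad\text{for every pattern $s$ and every $r$ with }|r-r^*|\le\delta .
\end{equation}
Indeed, the inequality is trivial if $J_s^Tr^*=0$, it holds near $r^*$ otherwise, and there are finitely many patterns. Hence, for a.e.\ $t$ such that $|r_t-r^*|\le\delta$,
\[
\ddt\mathsf B(f_t)=-D(t)+\EE\big[a^2\,J_{s(W_t)}^Tr^*\cdot J_{s(W_t)}^Tr_t\big]\le D(t).
\]
As long as the residual stays in this ball after time $t_k$, we therefore have
\[
|r_t-r^*|^2\le2\Lambda\Big(\mathsf B(f_{t_k})+\int_{t_k}^\infty D\Big).
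\]
The right-hand side tends to $0$ as $k\to\infty$. Once it is smaller than $\delta^2$, the residual cannot leave the ball, so the bound holds for all $t\ge t_k$. Thus $r_t\to r^*$.
\end{proof}

\subsection{Convergence of the residual in the softplus case}\label{sec.soft}

The analogue of \eqref{eq.key} is now false, because the critical points of $w\mapsto r\cdot\phi(w)$ move with $r$. We shall follow the mass that they carry, including the mass carried by critical points at infinity.

\subsubsection{Neurons at infinity}

Let $\Rb=[-\infty,\infty]$. The function $\sigma'$ extends to a homeomorphism from $\Rb$ onto $[0,1]$. Let $\mathcal K$ be the closure of $\Ran X$ in $\Rb^n$. The \emph{type} of $z\in\mathcal K$ is the pattern whose $i$-th entry is $-1$, $0$ or $1$ according as $z_i$ is $-\infty$, finite or $+\infty$. Set
\[
\Gamma(r,z)=\sum_{i=1}^nr_i\,\sigma'(z_i)\,x_i,\qquad \mathcal C(r)=\{z\in\mathcal K:\Gamma(r,z)=0\}.
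\]
The map $\Gamma$ is continuous on $\R^n\times\mathcal K$, the set $\mathcal C(r)$ is compact, and $\dot W_t=-a\,\Gamma(r_t,XW_t)$.

For a pattern $s$, let $O_s$ be the set of $z\in\mathcal K$ whose type $s'$ satisfies $s'_i\in\{0,s_i\}$ for all $i$. It is open in $\mathcal K$ and contains $\Ran X$. For $z\in O_s$, there is a unique $\omega_s(z)\in\mathrm{span}\{x_i:s_i=0\}$ such that $x_i\cdot\omega_s(z)=z_i$ whenever $s_i=0$. The map $\omega_s$ is continuous, and $\omega_s(Xw)=w-P_sw$. Finally, define $\Psi_s:\R^d\to\R^n$ by
\[
\Psi_s(\omega)_i=\mathbf 1_{s_i=0}\;\sigma(x_i\cdot\omega)+\mathbf 1_{s_i=1}\;x_i\cdot\omega .
\]

\begin{lem}\label{le.infinity}
Let $s$ be a pattern.
\begin{enumerate}[label=(\roman*)]
\item There is a continuous map $\psi_s:O_s\to\R^n$ such that $\psi_s(Xw)=\phi(w)-J_sw$ for all $w$. If $z$ has type $s$, then $\psi_s(z)=\Psi_s(\omega_s(z))$.
\item If $z\in\mathcal C(r)$ has type $s$, then $J_s^Tr=0$ and $\omega_s(z)$ is a critical point of $r\cdot\Psi_s$.
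\end{enumerate}
\end{lem}

\begin{proof}
With $\sigma(-\infty)=0$, put $\psi_s(z)_i=\sigma(z_i)$ if $s_i\ne1$, and $\psi_s(z)_i=\sigma(-z_i)+x_i\cdot\omega_s(z)$ if $s_i=1$. Item (i) follows from the identity $\sigma(u)-u=\sigma(-u)$. If $z$ has type $s$, then $\Gamma(r,z)=\nabla(r\cdot\Psi_s)(\omega_s(z))$ and $P_s\Gamma(r,z)=J_s^Tr$. This gives (ii).
\end{proof}

\subsubsection{The residual has only one cluster point}

We use the o-minimality of the real exponential field \cite{Wilkie}, and ``definable'' refers to this structure, with real parameters. We need two standard facts \cite[Chapters 3, 6 and 9]{vdD}.
\begin{itemize}
\item A definable set has finitely many connected components, and they are path-connected.
\item (Triviality) Let $\mathcal A\subset\R^n\times\R^m$ be definable, and let finitely many definable subsets of $\mathcal A$ be given. Then $\R^n$ has a finite partition into locally closed sets over each of which the projection $\mathcal A\to\R^n$ is a topologically trivial fibration, compatibly with the given subsets.
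\end{itemize}

\begin{prop}\label{pr.soft}
In the softplus case, $r_t$ converges as $t\to\infty$.
\end{prop}

\begin{proof}
Here $r_t=(f_t-y)/n$, so $f_t$ is bounded. By Lemma \ref{le.energy} and since $\sigma''$ is bounded, $D$ is Lipschitz and integrable. Hence $D(t)\to0$. Let $\mathcal L$ be the set of cluster points of $r_t$ as $t\to\infty$, and suppose that it has at least two elements.
\medskip

\noindent\textbf{Step 1.} Choice of a cluster point.

In the coordinates $\sigma'(z_i)\in[0,1]$, the set $\{(r,z):z\in\mathcal C(r)\}$ is definable, and so are its subsets on which $z$ has a given type. Apply the triviality theorem to them. In a finite partition of $\mathcal L$ into locally closed sets, one piece has nonempty interior in $\mathcal L$. So there are a piece $Z$ of the partition of $\R^n$, a point $r^*\in\mathcal L$ and a closed ball $\mathcal B$ with center $r^*$ and radius $\delta>0$ such that
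\[
\mathcal L\cap\mathcal B\subset Z\qquad\text{and}\qquad\mathcal L\not\subset\mathcal B .
\]
Both properties persist when $\delta$ is reduced. For $r\in Z$, triviality gives a type-preserving homeomorphism $H_r:\mathcal C(r^*)\to\mathcal C(r)$, with $H_{r^*}$ the identity and $(r,z)\mapsto H_r(z)$ continuous. Let $\mathcal C_1,\dots,\mathcal C_m$ be the connected components of $\mathcal C(r^*)$, where possibly $m=0$, and put $\mathcal C_l(r)=H_r(\mathcal C_l)$.

Let $\mathcal S$ be the set of types occurring in $\mathcal C(r^*)$, and let $\Pi$ be the orthogonal projection of $\R^n$ onto $V_{\mathcal S}^\perp$. By Lemma \ref{le.infinity}(ii), $\Pi r=r$ for all $r\in Z$. For $s\in\mathcal S$ we have $\Pi\psi_s(Xw)=\Pi\phi(w)$. By density of $\Ran X$, the maps $\Pi\psi_s$ glue into a continuous map $\psi$ on the open set $O=\bigcup_{s\in\mathcal S}O_s$, which contains $\mathcal C(r^*)$.
\medskip

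\noindent\textbf{Step 2.} Almost conserved quantities.

Choose functions $\chi_1,\dots,\chi_m:\mathcal K\to[0,1]$ that are smooth in the coordinates $\sigma'(z_i)$, have disjoint supports contained in $O$, and satisfy $\chi_l=1$ on an open neighborhood $U_l$ of $\mathcal C_l$. Put $U=\bigcup_lU_l$. By compactness, after reducing $\delta$,
\begin{equation}\label{eq.away}
|\Gamma|\ge c>0\ \text{ on }\mathcal B\times(\mathcal K\setminus U),\qquad\mathcal C_l(r)\subset U_l\ \text{ for }r\in Z\cap\mathcal B .
\end{equation}
Define, on $\R^d$,
\[
F_l(w)=\chi_l(Xw)\quad(1\le l\le m),\qquad F_0(w)=\Big(1-\sum_{l=1}^mF_l(w)\Big)\Pi\phi(w).
\]
These functions are smooth. Their first derivatives are bounded, because $\psi$ is bounded on the supports of the $\chi_l$, and they vanish when $Xw\in U$. By \eqref{eq.away}, whenever $r_t\in\mathcal B$,
\begin{equation}\label{eq.cons}
\Big|\ddt\EE[aF_l(W_t)]\Big|\le C\,\EE\big[a^2|\Gamma(r_t,XW_t)|\mathbf 1_{XW_t\notin U}\big]\le CD(t),\qquad0\le l\le m .
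\end{equation}
Let $\nu_t=\EE[a\,\delta_{XW_t}]$. This is a signed measure on $\mathcal K$ with total variation at most $\bar a$, and
\begin{equation}\label{eq.dec}
\Pi f_t=\EE[aF_0(W_t)]+\sum_{l=1}^m\int\chi_l\psi\,\di\nu_t .
\end{equation}
In particular all the $\EE[aF_l(W_t)]$ are bounded. We fix once and for all $t_k\to\infty$ such that $r_{t_k}\to r^*$ and $\EE[aF_l(W_{t_k})]$ converges to some $p_l$, for $0\le l\le m$.
\medskip

\noindent\textbf{Step 3.} A continuum of cluster points with the same masses.

Let $\varrho\in(0,\delta)$. Since $\mathcal L\not\subset\mathcal B$, for large $k$ there is a first time $\tau_k>t_k$ at which $|r_{\tau_k}-r^*|=\varrho$. By \eqref{eq.cons} and the integrability of $D$, we have $\EE[aF_l(W_{\tau_k})]\to p_l$.

Along a subsequence, $r_{\tau_k}\to r\in\mathcal L\cap\mathcal B$ with $|r-r^*|=\varrho$, and $\nu_{\tau_k}$ converges weakly to a signed measure $\nu$. Since
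\[
\int|\Gamma(r_{\tau_k},\cdot)|\,\di|\nu_{\tau_k}|\le\sqrt{D(\tau_k)}\to0,
\]
the measure $\nu$ is carried by $\mathcal C(r)$. Using \eqref{eq.away}, \eqref{eq.dec} and $\Pi r=r$, we obtain
\begin{equation}\label{eq.limit}
\nu(\mathcal C_l(r))=p_l\quad(1\le l\le m),\qquad nr=p_0-\Pi y+\sum_{l=1}^m\int_{\mathcal C_l(r)}\psi\,\di\nu .
\end{equation}

\noindent\textbf{Step 4.} Reduction to countably many finite networks.

Pick $z_l\in\mathcal C_l(r)$ for each $l$. Let $\mathcal G$ be the additive subgroup of $\R^n$ generated by the vectors $\psi(z)-\psi(z_l)$, for $z\in\mathcal C_l(r)$ and $1\le l\le m$. It is path-connected, since each $\mathcal C_l(r)$ is. A path-connected subgroup of $\R^n$ is a linear subspace \cite{Yamabe}. Therefore
\[
\sum_{l=1}^m\int_{\mathcal C_l(r)}\big(\psi-\psi(z_l)\big)\,\di\nu\in\mathcal G .
\]
By \eqref{eq.limit} and the definition of $\mathcal G$, there are finitely many points $z^1,\dots,z^K\in\mathcal C(r)$ and coefficients $c_1,\dots,c_K\in\{p_1,\dots,p_m,1,-1\}$ such that $nr=p_0-\Pi y+\sum_kc_k\psi(z^k)$. Let $s^k$ be the type of $z^k$, and consider the map
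\[
\mathsf r(\omega^1,\dots,\omega^K)=\frac1n\,\Pi\Big(p_0-y+\sum_{k=1}^Kc_k\Psi_{s^k}(\omega^k)\Big).
\]
By Lemma \ref{le.infinity}(i), $\mathsf r$ takes the value $r$ at the point $(\omega_{s^k}(z^k))_k$. By Lemma \ref{le.infinity}(ii), this point is critical for $|\mathsf r|^2$.

The values $p_0,\dots,p_m$ do not depend on $\varrho$, so only countably many maps $\mathsf r$ can arise. By Proposition \ref{pr.ax}, each of them takes finitely many values on the critical set of $|\mathsf r|^2$. Hence $r$ belongs to a countable set that does not depend on $\varrho$. This is impossible, since $|r-r^*|=\varrho$ is arbitrary in $(0,\delta)$.
\end{proof}

\subsection{The limit of the residual is zero}\label{sec.escape}

\begin{prop}\label{pr.escape}
If $r_t\to r^*$ as $t\to\infty$, then $r^*=0$.
\end{prop}

\begin{proof}
Suppose that $r^*\ne0$, and let $G=r^*\cdot\phi$. This function is Lipschitz.
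\medskip

\noindent\textbf{Step 1.} The function $G$ is unbounded.

It differs by a bounded function from $\bar G(w)=\sum_ir_i^*\max(x_i\cdot w,0)$. Choose $i$ with $r_i^*\ne0$. By \ref{A1}, some point of $x_i^\perp$ lies on none of the other hyperplanes $x_{i'}^\perp$, and $\bar G$ is not differentiable there. Thus $\bar G$ is not identically zero. Being positively homogeneous, it is unbounded. We fix $\varsigma\in\{-1,1\}$ such that $\inf\varsigma G=-\infty$.
\medskip

\noindent\textbf{Step 2.} There exist $K,c>0$ such that $|\mathsf J(w)^Tr^*|\ge2c$ whenever $|G(w)|>K$.

In the ReLU case, this holds because $G(w)=J_{s(w)}^Tr^*\cdot w$ and there are finitely many patterns. In the softplus case, suppose that $|G(w_k)|\to\infty$ and $\Gamma(r^*,Xw_k)\to0$. Along a subsequence, $Xw_k$ converges to a point of $\mathcal C(r^*)$, of some type $s$. By Lemma \ref{le.infinity}, $G(w_k)=r^*\cdot\psi_s(Xw_k)$ then has a finite limit, which is a contradiction.
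\medskip

\noindent\textbf{Step 3.} Conclusion.

Choose $T$ such that $|\mathsf J(w)^T(r_t-r^*)|\le c$ for all $w$ and all $t\ge T$. By \eqref{eq.chain}, for a.e.\ $t\ge T$ such that $|G(W_t)|>K$,
\begin{equation}\label{eq.trap}
a\,\ddt G(W_t)=-a^2\,\mathsf J(W_t)^Tr^*\cdot\mathsf J(W_t)^Tr_t\le0\qquad\text{and}\qquad|\mathsf J(W_t)^Tr_t|\ge c .
\end{equation}
We have $|G(W_T)-G(W_0)|\le CT$. By Step 1 and \ref{A3}, the event $A=\{\varsigma a>0,\ \varsigma G(W_T)<-K\}$ therefore has positive probability. On $A$, \eqref{eq.trap} shows that $\varsigma G(W_t)<-K$ for all $t\ge T$. Hence $D(t)\ge c^2\EE[a^2\mathbf 1_A]>0$ for a.e.\ $t\ge T$. This contradicts $\int_0^\infty D<\infty$.
\end{proof}

\subsection{Coercivity near interpolation}

In this section $\sigma$ is the ReLU function. For $\rho\ge0$, let $s_\rho(w)$ be the pattern obtained from $s(w)$ by setting to $0$ the entries for which $|x_i\cdot w|\le\rho$. Since $|w-P_{s_\rho(w)}w|\le C\rho$, we have
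\begin{equation}\label{eq.rho}
|\phi(w)-J_{s_\rho(w)}w|\le C\rho .
\end{equation}
If $s'_i=s_i$ whenever $s_i\ne0$, then $J_s^T=P_sJ_{s'}^T$, and therefore
\begin{equation}\label{eq.mono}
|J_{s'}^Tu|\ge|J_s^Tu|\qquad\text{for all }u\in\R^n .
\end{equation}

\begin{lem}\label{le.coer}
There exist $\delta_0,c_1,\rho>0$ with the following property. Let $M>0$, and let $(a,W)$ be any random pair such that $|a|\le\bar a$, $\EE|W|^2\le M^2$, and $f=\EE[a\phi(W)]$ satisfies $|f-y|\le\delta_0$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\EE|aJ_{s(W)}^T(f-y)|^2\ge c_1^2|f-y|^4/M^2$.
\item If $y\notin\mathcal E$, then $\EE|aJ_{s_\rho(W)}^Tu|^2\ge c_1^2|u|^2/M^2$ for all $u\in\R^n$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\delta_0>0$ such that $\dist(y,V_{\mathcal S})\ge4\delta_0$ whenever $y\notin V_{\mathcal S}$. We have $V_{\mathcal S}^\perp=\bigcap_{s\in\mathcal S}\ker J_s^T$, and there are finitely many sets $\mathcal S$. So there exists $\kappa>0$ such that, for every unit vector $u$, the set $\mathcal S=\{s:|J_s^Tu|<\kappa\}$ satisfies $\dist(u,V_{\mathcal S})\ge1/2$. For this set and any $\rho\ge0$, \eqref{eq.rho} and the Cauchy--Schwarz inequality give
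\[
\dist(f,V_{\mathcal S})\le C\rho+C\,\EE\big[|a||W|\mathbf 1_{s_\rho(W)\notin\mathcal S}\big]\le C\rho+\frac{CM}\kappa\big(\EE|aJ_{s_\rho(W)}^Tu|^2\big)^{1/2}.
\]
If $y\notin V_{\mathcal S}$, the left-hand side is at least $3\delta_0$. This is always the case when $y\notin\mathcal E$, because $V_{\mathcal S}\ne\R^n$. Item (ii) follows by choosing $C\rho\le\delta_0$.

For (i), assume $f\ne y$, and use the same inequality with $\rho=0$ and $u=(f-y)/|f-y|$. If $y\in V_{\mathcal S}$, then $\dist(f,V_{\mathcal S})=|f-y|\dist(u,V_{\mathcal S})$. So in both cases the left-hand side is at least $|f-y|/2$.
\end{proof}

\subsection{End of the proof of Theorem \ref{th.flow}}\label{sec.end1}

\begin{proof}[Proof of item 1]
By Propositions \ref{pr.relu}, \ref{pr.soft} and \ref{pr.escape}, every flow satisfies $r_t\to0$. Lemma \ref{le.convex} with $r^*=0$ then gives $\risk(f_t)\to0$.

Suppose that this convergence is not uniform. As the risk is non-increasing, there are $\epsilon>0$ and flows indexed by $m\ge1$ whose risk is at least $\epsilon$ on $[0,m]$. By Lemmas \ref{le.energy} and \ref{le.compact}, a subsequence converges to a flow whose risk is at least $\epsilon$ at all times. This is a contradiction.
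\end{proof}

\begin{proof}[Proof of item 2]
Let $\err_t=|f_t-y|$, so that $\err_t\dot\err_t=-nD(t)$. By item 1 and Lemma \ref{le.energy}, there are $t_1$ and $M_1\ge1$, independent of the flow, such that $\err_{t_1}\le\delta_0$ and $\EE|W_{t_1}|^2\le M_1^2$. For $t\ge t_1$, put $M(t)=M_1+\int_{t_1}^t\sqrt D$. Then $\EE|W_t|^2\le M(t)^2$.

Lemma \ref{le.coer} and \eqref{eq.mono} give $\sqrt D\ge c_1\err^p/(nM)$, with $p=2$ in general and $p=1$ if $y\notin\mathcal E$. If $\err$ vanishes at some time, the flow is constant afterwards. Before that time, a.e.,
\[
\frac{\dot M}M=\frac{D}{M\sqrt D}\le-\frac{\err^{1-p}\,\dot\err}{c_1}\qquad\text{and}\qquad\dot\err\le-\frac{c_1^2\,\err^{2p-1}}{nM^2}.
\]
For $p=2$, the first inequality gives $M\le M_1(\delta_0/\err)^{1/c_1}$. The second then gives $\dot\err\le-c\,\err^{3+2/c_1}$, hence polynomial decay. For $p=1$, we get $M\le M_1\exp(\delta_0/c_1)$, hence exponential decay. The bound on $|W_t-W_\infty|$ follows from $|\dot W_t|\le C\err_t$.
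\end{proof}

\section{Proof of Theorem \ref{th.sgd}}

\subsection{Pre-limit equation and law of large numbers}\label{sec.lln}

The law of large numbers of \cite{DGMN} is stated for bounded smooth neurons, so we prove the version that we need. We follow the usual method of stochastic approximation for differential inclusions \cite{BHS}.

Condition on the initial weights, and put
\[
b=f^N_0,\qquad\zeta^j=XW^j_0,\qquad U^j_t=W^j_{\lfloor t/h\rfloor}-W^j_0,\qquad r^N_t=\nabla\risk(f^N_t).
\]
Define the remainder $Q^j$ by the pre-limit equation
\begin{equation}\label{eq.prelim}
U^j_t=-\int_0^ta^j\sum_{i=1}^nr^N_{t',i}\,\sigma'(\zeta^j_i+x_i\cdot U^j_{t'})\,x_i\,\di t'+Q^j_t .
\end{equation}
For each outcome of the algorithm, this is a system in the sense of Definition \ref{de.system} below, in which $\EE$ is the average over $j$.

Fix $T>0$, and let $\Xi_T=\frac1N\sum_j\max_{k\le T/h}|N^{-\beta}\sum_{l<k}\varepsilon^j_l|$. Doob's inequality gives $\mathbf E[\Xi_T^2]\le C_TN^{1-2\beta}$. Since $|r^N_t|\le C(1+|b|+\frac1N\sum_j|U^j_t|)$ and $0\le q_{k,i}\le n$, Gronwall's lemma yields
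\begin{equation}\label{eq.rbound}
\sup_{t\le T}|r^N_t|\le C_T(1+|b|+\Xi_T).
\end{equation}
The remainder $Q^j$ is the sum of three terms: the accumulated noise, a rounding error bounded by $Ch\sup_{t\le T}|r^N_t|$, and the martingale with increments
\[
-h\,a^j\sum_{i=1}^n(q_{k,i}-1)\,r^N_{kh,i}\,\sigma'(W^j_k\cdot x_i)\,x_i .
\]
By Doob's inequality and \eqref{eq.rbound},
\begin{equation}\label{eq.Qbound}
\mathbf E\Big[\frac1N\sum_{j=1}^N\sup_{t\le T}|Q^j_t|\Big]\le C_T(1+|b|)\big(N^{-1/2}+N^{1/2-\beta}\big).
\end{equation}
The constant $C_T$ depends neither on the initial weights nor on the laws of the batches.

\begin{prop}\label{pr.lln}
Mean-field flows exist, and $\mathsf d^N_T\to0$ in probability for every $T<\infty$.
\end{prop}

\begin{proof}
Realize all the algorithms on one probability space. From any subsequence we can extract a further one along which, almost surely, $\mu^N_0\to\mu_0$ in $\mathsf W_2$ and $\Xi_T+\frac1N\sum_j\sup_{t\le T}|Q^j_t|\to0$ for every integer $T$.

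Fix such an outcome and apply Lemma \ref{le.compact} with the mark $W^j_0$. Any limit is an exact system in which $(a,W_0)\sim\mu_0$, $\zeta=XW_0$ and $b=\EE[a\phi(W_0)]$. Hence $W_t=W_0+U_t$ is a mean-field flow. The marks are bounded in $L^2$, so they converge in $L^1$. Thus $\mathsf W_1(\mu^N_t,\bar\mu_t)+|f^N_t-f_t|\to0$ locally uniformly, along the subsequence given by the lemma. As this applies to every subsequence, the result follows.
\end{proof}

Item 1 of Theorem \ref{th.sgd} follows from Proposition \ref{pr.lln} and item 1 of Theorem \ref{th.flow}.

\subsection{Contraction over a time window}

We now assume the hypotheses of item 2 of Theorem \ref{th.sgd}, and we write $\err^N_t=|f^N_t-y|$. Step $k$ moves each weight by at most $Ch\,\err^N_{kh}$. Hence, for every $T$, there is a deterministic constant $C_T$ such that
\begin{equation}\label{eq.det}
\sup_{t\le T}\Big(\err^N_t+\max_j|U^j_t|\Big)\le C_T\,\err^N_0 .
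\end{equation}
A single step may increase the risk, even with full batches, because neurons cross the kinks of $\sigma$. We therefore work with windows of fixed duration.

\begin{lem}\label{le.window}
For every $M\ge1$ there exist $T,\delta_1>0$ and $N_0$ with the following property. Let $N\ge N_0$, and start \eqref{eq.sgd} from deterministic weights such that $|a^j|\le\bar a$, $\frac1N\sum_j|W^j_0|^2\le M^2$ and $\err^N_0\le\delta_1$. Then, for any batches satisfying \ref{A4},
\[
\mathbf E[\err^N_T]\le\err^N_0/4 .
\]
\end{lem}

\begin{proof}
Let $\delta_0,c_1,\rho$ be given by Lemma \ref{le.coer}. Choose $T$ such that $\exp(-c_1^2T/(nM^2))\le1/8$. By \eqref{eq.det}, we can choose $\delta_1\le\delta_0$ so that $|x_i\cdot U^j_t|\le\rho/2$ for all $i,j$ and $t\le T$.

Suppose that the conclusion fails along a sequence of widths tending to infinity. Then $\epsilon_N:=\err^N_0>0$ along this sequence. Since $\sigma$ is positively homogeneous, the rescaled quantities
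\[
b=(f^N_0-y)/\epsilon_N,\qquad\zeta^j/\epsilon_N,\qquad U^j/\epsilon_N
\]
obey the same recursion as before, with the risk $|\cdot|^2/(2n)$ and with $|b|=1$. In particular \eqref{eq.rbound} and \eqref{eq.Qbound} apply to them. Along a subsequence, the rescaled systems therefore satisfy the hypotheses of Lemma \ref{le.compact} almost surely. We use the mark $\mathfrak m=s_\rho(W^j_0)$.

Consider any limit system. Two properties pass to the limit. First, if $\mathfrak m_i\ne0$, then $\mathfrak m_i(\zeta_i+x_i\cdot U_t)\ge\rho/(2\delta_1)$ for $t\le T$. Second, by Lemma \ref{le.coer}(ii), $\EE|aJ_{\mathfrak m}^Tu|^2\ge c_1^2|u|^2/M^2$ for all $u$. By \eqref{eq.mono} and the energy identity, the limit system satisfies
\[
\ddt\frac{|f_t|^2}{2n}\le-\frac{c_1^2|f_t|^2}{n^2M^2}\quad\text{a.e.\ on }[0,T],
\]
so $|f_T|\le1/8$. Consequently $\limsup\err^N_T/\epsilon_N\le1/8$ a.s.\ along the subsequence. These ratios are bounded by \eqref{eq.det}, so $\limsup\mathbf E[\err^N_T]/\epsilon_N\le1/8$. This is a contradiction.
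\end{proof}

\subsection{End of the proof of Theorem \ref{th.sgd}}

\begin{proof}[Proof of item 2]
By Theorem \ref{th.flow}, there are $C_0,c_0>0$ such that every flow satisfies $\err_t\le C_0e^{-c_0t}$. For $t_0>0$, let $A_N$ be the event
\[
\err^N_t\le2C_0e^{-c_0t}\ \text{ for all }t\le t_0,\qquad\frac1N\sum_j|W^j_0|^2\le1+\int|w|^2\mu^{\rm in}(\di w).
\]
It is determined by the first $k_0=\lfloor t_0/h\rfloor$ steps, and $\mathbf P(A_N)\to1$ by Proposition \ref{pr.lln}. On $A_N$, the displacement of each weight up to step $k_0$ is bounded independently of $t_0$ and $N$. Hence $(\frac1N\sum_j|W^j_{k_0}|^2)^{1/2}\le M-1$ for some $M$ independent of $t_0$ and $N$. Let $T,\delta_1,N_0$ be given by Lemma \ref{le.window} for this $M$, and take $N\ge N_0$ large enough that $h\le T$.

Put $\eta=e^{-c_0t_0/2}$, and take $t_0$ so large that $\eta\le\delta_1$ and $2C_T\eta\le1$. Let $\hat\err_m$ be the error at step $k_0+m\lfloor T/h\rfloor$, and let
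\[
\tau=\inf\{m\ge0:\hat\err_m>2^{-m}\eta\}.
\]
On $A_N\cap\{\tau>m\}$, \eqref{eq.det} shows that no weight has moved by more than $2C_T\eta\le1$ during the first $m$ windows. Lemma \ref{le.window} thus applies to the next window, conditionally on the past. By induction,
\[
\mathbf E\big[\hat\err_m\mathbf 1_{A_N\cap\{\tau\ge m\}}\big]\le2C_0\eta^2\,4^{-m}.
\]
Markov's inequality gives $\mathbf P(A_N\cap\{\tau=m\})\le2C_0\eta\,2^{-m}$. Hence $\mathbf P(A_N\cap\{\tau<\infty\})\le4C_0\eta$.

On $A_N\cap\{\tau=\infty\}$, \eqref{eq.det} gives $\err^N_t\le2C_T\,\eta\,2^{-(t-t_0)/T}$ for $t\ge t_0$. So $\err^N_t\le Ce^{-ct}$ for all $t\ge0$, where $C=2\max(C_0,C_T)$ and $c=\min(c_0/2,(\log2)/T)$ do not depend on $t_0$. Letting $N\to\infty$ and then $t_0\to\infty$ proves the first assertion.

When $\err^N_t\le Ce^{-ct}$ for all $t$, no weight moves by more than $C'e^{-cT'}$ after time $T'$. The same is true for every flow. Thus $\mathsf d^N_\infty\le\mathsf d^N_{T'+1}+C''e^{-cT'}$ for every $T'$, and Proposition \ref{pr.lln} gives the second assertion.
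\end{proof}

\subsection{The case of a bounded initialization}

\begin{proof}[Proof of Proposition \ref{pr.counter}]
Let $K=\lfloor1/(20h)\rfloor$. While the three predictions lie in $[-1/2,1/2]$, we have $y_i-g^N_{W_k}(x_i)\in[1/2,5/2]$, and a step moves each weight by at most $\frac52\sqrt2\,h$. By induction, $|g^N_{W_k}(x_i)|\le\sqrt2/200+5kh\le1/2$ for all $k\le K$. In particular the risk exceeds $1/9$ up to step $K$.

Consider a neuron with $a^j=-1$. All the products $x_i\cdot x_{i'}$ are nonnegative, so each $x_i\cdot W^j_k$ is non-increasing up to step $K$. For $i\in\{1,3\}$, this quantity is initially at most $\sqrt2/200$, and it decreases by at least $hq_{k,i}/3$ at each step $k<K$ at which it is positive. The sum $\frac h3\sum_{k<K}q_{k,i}$ has mean at least $1/60-h/3$ and variance at most $h$. Since $\sqrt2/200<1/60$, Chebyshev's inequality shows that, with probability at least $1-C/N$, all these neurons satisfy $x_1\cdot W^j_K\le0$ and $x_3\cdot W^j_K\le0$.

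As $2x_2=x_1+x_3$, these neurons are then inactive on all three inputs, and they never move again. The other neurons are convex functions of $x$. So from step $K$ on, the predictions satisfy $f_1-2f_2+f_3\ge0$, that is, $(f-y)\cdot(1,-2,1)\ge2$. This gives $|f-y|^2\ge2/3$ and $\risk(f)=|f-y|^2/6\ge1/9$.
\end{proof}

\appendix

\section{A note on the critical points of softplus networks}\label{app.A}

In this section $\sigma(z)=\log(1+e^z)$. We use the following case of \cite[Theorem 3]{Ax}.
\medskip

\noindent\textbf{Ax's theorem}. \emph{Let $v_1,\dots,v_q$ be real-analytic functions on an open ball that are linearly independent over $\mathbf Q$ modulo constants. Then the transcendence degree of $\R(v_1,\dots,v_q,e^{v_1},\dots,e^{v_q})$ over $\R$ is at least $q$ plus the generic rank of the Jacobian matrix of $(v_1,\dots,v_q)$.}

\begin{prop}\label{pr.ax}
Let $A$ be an $n\times p$ matrix, let $b_0,\dots,b_K\in\R^n$ and $\xi_1,\dots,\xi_K\in\R^p$, and set
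\[
\mathsf r(\omega)=b_0+A\omega+\sum_{k=1}^Kb_k\,\sigma(\xi_k\cdot\omega),\qquad\omega\in\R^p .
\]
Then $\mathsf r$ takes only finitely many values on the critical set of $|\mathsf r|^2$.
\end{prop}

\begin{proof}
The critical set is definable, hence a finite union of connected analytic submanifolds \cite{vdDM}. If the statement is false, it contains an analytic arc $\tau\mapsto\omega(\tau)$ along which $\mathsf r$ is not constant.

Let $m=p+2K$, and write the points of $\R^m$ as $v=(\omega,u,\theta)$ with $u,\theta\in\R^K$. Define
\[
\mathsf v(\omega)=\big(\omega,(\xi_k\cdot\omega)_k,(\sigma(\xi_k\cdot\omega))_k\big),\qquad\mathsf A(v)=b_0+A\omega+\sum_kb_k\theta_k .
\]
Thus $\mathsf A$ is affine and $\mathsf r=\mathsf A\circ\mathsf v$. Put $v(\tau)=\mathsf v(\omega(\tau))$. Let $E$ be the linear span of the increments of $v(\tau)$. By analyticity, $E$ does not change when the arc is shortened. Let $E_{\mathbf Q}$ be the smallest subspace of $\R^m$ that is defined over $\mathbf Q$ and contains $E$, and let $q=\dim E_{\mathbf Q}\ge1$.
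\medskip

\noindent\textbf{Step 1.} The Zariski closure of the arc.

Let $\gamma(\tau)=(v(\tau),e^{v(\tau)})\in\R^{2m}$, where the exponential acts on each coordinate. The ideal $\mathcal I$ of real polynomials vanishing on $\gamma$ is prime, because $\gamma$ is analytic. Let $\kappa$ be the transcendence degree of the quotient ring.

For $\tau_0$ outside a discrete set, $\gamma(\tau_0)$ is a nonsingular point of the zero set of $\mathcal I$. Near such a point, this set is an analytic manifold $Y$ of dimension $\kappa$, whose tangent spaces are cut out by the differentials of generators of $\mathcal I$ \cite[Section 3.3]{BCR}. Write the points of $Y$ as $(v,e^{v'})$, with $v'=(\omega',u',\theta')$, and put $\Delta=v-v'$.

The differential of $\Delta$ has rational coefficients in the coordinates of $\R^{2m}$. Consider the matrix formed by this differential and those of the generators. Any minor of it that vanishes on $\gamma$ also vanishes on $Y$. So, after discarding another discrete set, we may choose $\tau_0$ such that $\Delta|_Y$ has constant rank $\varrho$ near $\gamma(\tau_0)$ and
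\[
\dot{\mathsf r}:=\frac{\di}{\di\tau}\mathsf r(\omega(\tau))\Big|_{\tau=\tau_0}\ne0 .
\]
The following relations are polynomial in $(v,e^{v'})$ once denominators are cleared. They hold on $\gamma$, and therefore on $Y$:
\begin{align}
&v\in v(\tau_0)+E,\qquad v'\in v(\tau_0)+E_{\mathbf Q},\qquad\theta'_k=\sigma(u'_k)\ \text{ for all }k,\label{eq.rel1}\\
&\mathsf A(v)\cdot\Big(Aw+\sum_kb_k\,\sigma'(u'_k)\,\xi_k\cdot w\Big)=0\qquad\text{for all }w\in\R^p .\label{eq.rel2}
\end{align}
For the second relation in \eqref{eq.rel1}, note that $E_{\mathbf Q}^\perp$ is spanned by integer vectors, so the relation says that certain Laurent monomials in $e^{v'}$ are constant. The third reads $e^{\theta'_k}=1+e^{u'_k}$. On $\gamma$, \eqref{eq.rel2} expresses that $\omega(\tau)$ is critical.
\medskip

\noindent\textbf{Step 2.} The map $\Delta:Y\to E_{\mathbf Q}$ is a submersion at $\gamma(\tau_0)$.

By \eqref{eq.rel1}, $\Delta$ takes its values in $E_{\mathbf Q}$. Near $\gamma(\tau_0)$, the fiber $F=Y\cap\{\Delta=0\}$ is an analytic manifold of dimension $\kappa-\varrho$. It contains the arc and lies in the graph of the exponential.

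Choose $q$ coordinates of $v$ that form a coordinate system on $E_{\mathbf Q}$. On $F$, all the other coordinates of $\R^{2m}$ are analytic functions of these, so their Jacobian matrix has rank $\kappa-\varrho$. They are also linearly independent over $\mathbf Q$ modulo constants. Otherwise some rational linear form would vanish on $E$ but not on $E_{\mathbf Q}$, against the minimality of $E_{\mathbf Q}$.

The coordinate functions on $F$ satisfy all the relations of $\mathcal I$, so they generate a field of transcendence degree at most $\kappa$. Ax's theorem, applied in a chart of $F$, gives $\kappa\ge q+\kappa-\varrho$. Hence $\varrho\ge q$.
\medskip

\noindent\textbf{Step 3.} Conclusion.

By Step 2, $Y_0=Y\cap\Delta^{-1}(E)$ is a manifold near $\gamma(\tau_0)$, and $\Delta:Y_0\to E$ is a submersion. On $Y_0$ we have $v'=v-\Delta\in v(\tau_0)+E$, so that $u'_k=\xi_k\cdot\omega'$. Together with \eqref{eq.rel1}, this gives $v'=\mathsf v(\omega')$. Relation \eqref{eq.rel2} now says that the one-form $\sum_i\mathsf A_i(v)\,\di\mathsf A_i(v')$ vanishes on $Y_0$. Hence so does its exterior derivative:
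\begin{equation}\label{eq.iso}
\sum_{i=1}^n\di\mathsf A_i(v)\wedge\di\mathsf A_i(v')=0\quad\text{on }Y_0 .
\end{equation}
Let $\eta_1=\dot\gamma(\tau_0)$, and let $\eta_2$ be a vector tangent to $Y_0$ at $\gamma(\tau_0)$ such that $\di\Delta(\eta_2)=\dot v(\tau_0)\in E$. The derivatives of $\mathsf A(v)$ and $\mathsf A(v')$ along $\eta_1$ both equal $\dot{\mathsf r}$. Along $\eta_2$, the derivative of $\mathsf A(v)-\mathsf A(v')$ equals $\dot{\mathsf r}$. Evaluating \eqref{eq.iso} on $(\eta_2,\eta_1)$ gives $|\dot{\mathsf r}|^2=0$, which is a contradiction.
\end{proof}

\section{Technical lemmata}\label{app.B}

\begin{lem}\label{le.convex}
Let $(f^k)$ be a sequence in $\R^n$ such that $\risk(f^k)$ is bounded and $\nabla\risk(f^k)\to r^*$. Then $f\mapsto\risk(f)-r^*\cdot f$ is bounded from below. If $\mathsf B$ denotes this function minus its infimum, then $\mathsf B(f^k)\to0$, and $|\nabla\risk-r^*|^2\le2\Lambda\mathsf B$ on $\R^n$.
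\end{lem}

\begin{proof}
We argue coordinate by coordinate, along any subsequence for which $f^k_i$ converges in $\Rb$. If the limit is finite, it is a critical point of the convex function $u\mapsto\ell_i(u)/n-r_i^*u$, hence a minimizer.

If the limit is $+\infty$, the convex function $\ell_i$ is bounded along a sequence tending to $+\infty$, so it is non-increasing. Since it is nonnegative, $\ell_i(f^k_i)\to\inf\ell_i$ and $\ell_i'(f^k_i)\to0$, so that $r_i^*=0$. The case of $-\infty$ is symmetric.

In all cases the infimum is finite and $(f^k_i)$ is a minimizing sequence. The last inequality follows from
\[
0\le\mathsf B\big(f-\nabla\mathsf B(f)/\Lambda\big)\le\mathsf B(f)-|\nabla\mathsf B(f)|^2/(2\Lambda).\qedhere
\]
\end{proof}

The last lemma allows infinite preactivations, which appear after the rescaling in Lemma \ref{le.window}. For $\zeta,u\in\R$, put $\tilde\sigma(\zeta,u)=\sigma(\zeta+u)-\sigma(\zeta)$. Set also
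\[
\tilde\sigma(+\infty,u)=u,\qquad\tilde\sigma(-\infty,u)=0,\qquad\partial\sigma(+\infty)=\{1\},\qquad\partial\sigma(-\infty)=\{0\}.
\]
Then $\tilde\sigma$ is continuous on $\Rb\times\R$ and $1$-Lipschitz in $u$. The map $\partial\sigma$ has convex values and a closed graph in $\Rb\times[0,1]$.

\begin{deff}\label{de.system}
A \emph{system} consists of a vector $b\in\R^n$, random variables $a\in[-\bar a,\bar a]$ and $\zeta\in\Rb^n$, a random \emph{mark} $\mathfrak m$ in a fixed Polish space, and c\`adl\`ag processes $U,Q$ in $\R^d$, with the following property. Put
\[
f_{t,i}=b_i+\EE[a\,\tilde\sigma(\zeta_i,x_i\cdot U_t)],\qquad r_t=\nabla\risk(f_t).
\]
Then, almost surely, $U-Q$ is locally absolutely continuous, vanishes at $0$, and satisfies for a.e.\ $t$
\[
\ddt(U_t-Q_t)\in-a\sum_{i=1}^nr_{t,i}\,\partial\sigma(\zeta_i+x_i\cdot U_t)\,x_i .
\]
The system is \emph{exact} if $Q=0$ and $r$ is locally bounded.
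\end{deff}

Mean-field flows correspond, through $W=W_0+U$, to exact systems with mark $W_0$ for which $(a,W_0)\sim\mu_0$, $\zeta=XW_0$ and $b=\EE[a\phi(W_0)]$. In the ReLU case, the proof of Lemma \ref{le.energy} applies to any exact system. It gives $\ddt\risk(f_t)=-\EE|aJ_{s_t}^Tr_t|^2$, where $s_t$ is the pattern of signs of $\zeta+XU_t$.

\begin{lem}\label{le.compact}
Consider a sequence of systems, indexed by $m$, such that $(b^m)$ is bounded, the marks are tight and, for every $T>0$,
\[
\sup_m\,\sup_{t\le T}|r^m_t|<\infty\qquad\text{and}\qquad\EE\sup_{t\le T}|Q^m_t|\to0 .
\]
Then a subsequence can be realized on a single probability space together with an exact system, in such a way that $b^m\to b$, $(a^m,\zeta^m,\mathfrak m^m)\to(a,\zeta,\mathfrak m)$ a.s.\ and, for every $T>0$,
\[
\EE\sup_{t\le T}|U^m_t-U_t|+\sup_{t\le T}|f^m_t-f_t|\to0 .
\]
\end{lem}

\begin{proof}
On each $[0,T]$, the paths $U^m-Q^m$ start at $0$ and share a deterministic Lipschitz constant. By the theorems of Prokhorov and Skorokhod, we may assume along a subsequence that $b^m\to b$ and that, almost surely, $(a^m,\zeta^m,\mathfrak m^m)$ converges, $U^m-Q^m$ converges locally uniformly to some $U$, and $Q^m\to0$ locally uniformly.

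Dominated convergence and the hypothesis on $Q^m$ give $\EE\sup_{t\le T}|U^m_t-U_t|\to0$. By the properties of $\tilde\sigma$, it follows that $f^m\to f$ and $r^m\to r$ locally uniformly.

For almost every outcome, the derivatives of $U^m-Q^m$ converge weakly in $L^2_{\rm loc}$ to $\dot U$. The right-hand side of the inclusion has compact convex values and is upper semicontinuous in $(a,r,\zeta,U)$. By Mazur's lemma, the inclusion passes to the limit; this is the convergence theorem of \cite[Section 1.4]{AC}.
\end{proof}

\end{document}
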